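\documentclass[final]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{{\mathcal T}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}
\title{Stability and sharp error estimates for $k$-exact finite volume schemes on unstructured meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the classical finite volume method with least-squares polynomial reconstruction of degree $k$ on general quasi-uniform polytopal meshes of a periodic domain. The reconstruction is weighted by volume, and its stencil is a ball of radius $Lh$. For every even $k$, we prove that the scheme is energy stable for symmetric hyperbolic systems with a strictly dissipative flux, once $L$ exceeds a constant independent of the mesh size $h$. The energy is a discrete $H^{k/2}$ semi-norm. For smooth solutions, including those of the Euler equations in two and three dimensions, the error is $O(h^{k+1/(k+2)})$ in $L^2$ and $O(h^{k+1})$ in $H^{-1}$. An example shows that the exponent $k+1/(k+2)$ is sharp. The same argument yields the inf-sup condition and the optimal $H^1$ error estimate for elliptic equations, for every $k\ge1$.
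\end{abstract}

\section{Introduction}
There are two common ways to raise the order of a finite volume method (FVM). The first takes a finite element trial space and builds control volumes to fit it. Zhang and Zou proved the stability of such schemes of any order for elliptic equations, on rectangles \cite{ZZ12} and later on mildly distorted quadrilaterals \cite{ZZ15}; for simplices see, e.g., \cite{CWX,WL,YWL}. The second way accepts the control volumes as given, keeps one average in each, and reconstructs a polynomial of degree $k$ from the neighboring averages by least squares. This is the {\it $k$-exact} method of Barth and Frederickson \cite{BF}; see also \cite{OV}. It is a standard high-order method of computational fluid dynamics on unstructured meshes.

Little has been proved about the second approach. For $k=0$, the scheme is $L^2$ stable and converges with order $1/2$ for linear hyperbolic problems \cite{JP,VV}. The same order holds for smooth solutions of nonlinear systems \cite{JR}, and it is sharp \cite{Pe}. For $k\ge1$, arguments based on limiters apply to scalar equations and give only low orders, see \cite{CCL}. Without limiters, stability can fail: Haider, Croisille and Courbet \cite{HCC} computed growing eigenmodes for $k=1$ on three-dimensional unstructured grids, and observed that larger stencils help. Bakhvalov and Surnachev proved stability for one-dimensional transport on small periodic perturbations of a uniform mesh \cite{BS1}, while their error analysis on unstructured meshes \cite{BS2} takes stability as a hypothesis. To our knowledge, no stability theorem on general meshes is known for any $k\ge1$.

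In this paper we prove such a theorem for every even $k$, that is, for the schemes of formal order $3,5,7,\ldots$. The control volumes may be simplices, dual cells or general polytopes, with no symmetry or smoothness of the mesh. The stencil must be wide enough, but the number of its cells stays bounded as $h\to0$. For smooth solutions of symmetrizable systems we then obtain
\[
\max_{0\le t\le T}\|u-Ru_h\|_{0}\lesssim h^{k+\frac1{k+2}},
\]
where $Ru_h$ is the reconstructed solution, and we show that the exponent cannot be improved. Thus the guaranteed order of the ``third-order'' scheme is exactly $9/4$. For $k=0$ the formula returns Peterson's exponent $1/2$. A related fractional order, $5/4$, was found by Bakhvalov \cite{Ba} for an edge-based scheme on special meshes.

From \cite{ZZ12} we take the strategy of proving stability through a global mapping from the trial space to the test space. The mapping of \cite{ZZ12} relies on Gauss points and tensor products, and ours is of a different kind. On a wide stencil, the least-squares gradient is close to the gradient of a convolution $\G$, and the operator $I-\G$ turns out to be positive. We lift the cell averages to a function $U$ such that $(I-\G)U$ is {\it piecewise constant}, and use $(I-\G)U$ as the test function. Since $I-\G$ commutes with derivatives, the transport terms cancel exactly on every mesh. The numerical dissipation then controls $k+1$ derivatives of $U$, which is just what is needed to absorb the difference between $U$ and the actual reconstruction. Dissipation plays a similar part in Kreiss's theory for uniform grids \cite{Kr}.

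The paper is organized as follows. Section 2 defines the schemes. Section 3 proves stability (Theorem \ref{th:stab}), the error estimates for nonlinear systems (Theorem \ref{th:err}), and the inf-sup condition for elliptic equations (Theorem \ref{th:ell}). Section 4 proves sharpness, and Section 5 lists what remains open.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $h$, and $A\sim B$ if $A\lesssim B\lesssim A$. The constants depend on the mesh only through the number $\sigma$ in \eqref{mesh}. Unless stated otherwise, they are also independent of the stencil width $L$.

\section{$k$-Exact Schemes of Any Order}
\setcounter{equation}{0}
Let $\Omega=\R^d/{\mathbb Z}^d$. Functions and meshes on $\Omega$ are extended periodically to $\R^d$. We consider the system of conservation laws
\begin{equation}\label{pde}
u_t+\partial_jf_j(u)=0\quad\hbox{in }\Omega\times(0,T),
\end{equation}
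with summation over $j=1,\ldots,d$. The $f_j$ are smooth on an open set of states, and there is a smooth symmetric positive definite matrix $S(u)$ such that each $S(u)f_j'(u)$ is symmetric. Elliptic equations are treated in Section \ref{sec:ell}.

{\it The mesh.} Let $\T$ be a partition of $\Omega$ into Lipschitz polytopes $\tau$ such that
\begin{equation}\label{mesh}
{\rm diam}\,\tau\le h,\qquad h\|v\|_{0,\partial\tau}^2\le\sigma\big(\|v\|_{0,\tau}^2+h^2|v|_{1,\tau}^2\big)\quad\forall v\in H^1(\tau).
\end{equation}
This holds whenever each $\tau$ is a union of shape regular simplices of size comparable to $h$. The choice $v=1$ gives $h|\partial\tau|\le\sigma|\tau|$, so that $|\tau|\sim h^d$ by the isoperimetric inequality. Let $x_\tau$ be the centroid of $\tau$, and $v_\tau$ the mean of $v$ over $\tau$. Let $W$ be the space of piecewise constant functions and $P$ the $L^2$ projection onto $W$. Scalar operators act componentwise on vectors.

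On the union $\Gamma$ of all faces we fix a unit normal $n$, pointing from the side $-$ to the side $+$. We set $[v]=v^+-v^-$ and $\{v\}=(v^++v^-)/2$. The inner products of $L^2(\Omega)$ and $L^2(\Gamma)$ are $(\cdot,\cdot)$ and $\ip{\cdot,\cdot}$, and $\nabla_h$ is the piecewise gradient. We use
\[
\|v\|_\Gamma^2=h\sum_\tau\|v\|^2_{0,\partial\tau},\quad
|v|_\T^2=h^{-1}\ip{[v],[v]},\quad
\|v\|_*^2=\sum_\tau|\tau|\sup_\tau\big(|v|+h|\nabla v|\big)^2 .
\]
Clearly $|\ip{v^\pm,[w]}|\le\|v\|_\Gamma|w|_\T$ and $h|v|_\T\lesssim\|v\|_\Gamma\lesssim\|v\|_0+h\|\nabla_hv\|_0\lesssim\|v\|_*$. Also $h\|\nabla_hv\|_\Gamma\lesssim\|v\|_*$. The Poincar\'e inequality on the balls $B(x_\tau,h)$, which have bounded overlap, and \eqref{mesh} give
\begin{equation}\label{poin}
\|v-Pv\|_0+h|Pv|_\T\lesssim h|v|_1\qquad\forall v\in H^1(\Omega).
\end{equation}

{\it The reconstruction.} Let $k\ge1$, $L\ge4$ and $H=Lh\le1$. The stencil $\omega_\tau$ is any union of control volumes such that
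\[
B(x_\tau,H-2h)\subset\omega_\tau\subset B(x_\tau,H+2h).
\]
One may take, for instance, all $\tau'$ with $|x_{\tau'}-x_\tau|\le H$. For $w\in W$, let $R_\tau w$ be the polynomial $p\in\bP_k$ which solves
\begin{equation}\label{ls}
\hbox{minimize}\quad\sum_{\tau'\subset\omega_\tau}|\tau'|\,|p_{\tau'}-w_{\tau'}|^2\quad\hbox{subject to}\quad p_\tau=w_\tau ,
\end{equation}
and let $Rw=R_\tau w$ on $\tau$. Lemma \ref{le:key} shows that \eqref{ls} has a unique solution when $L$ is large.

{\it The scheme.} With $f_n=n_jf_j$, we take a numerical flux of the usual form
\[
F(a,b,n)=\tfrac12\big(f_n(a)+f_n(b)\big)-\tfrac12D(a,b,n)(b-a).
\]
The matrix $D(a,b,n)=D(b,a,-n)$ is locally bounded and locally Lipschitz in $(a,b)$, uniformly in $n$. The finite volume solution $u_h(t)\in W$ starts from $u_h(0)=Pu(0)$ and satisfies the conservation law with this flux on each control volume. Equivalently,
\begin{equation}\label{fv}
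(\partial_tu_h,\varphi)=\ip{F\big((Ru_h)^-,(Ru_h)^+,n\big),[\varphi]}\qquad\forall\varphi\in W.
\end{equation}
We assume that the flux is {\it strictly dissipative}: for a fixed $\lambda>0$ and all $t$,
\begin{equation}\label{diss}
\ip{S(u)D(u,u,n)[w],[w]}\ge\lambda\ip{[w],[w]}\qquad\forall w\in W.
\end{equation}

\begin{remark}\rm
Condition \eqref{diss} holds on every mesh for the Lax--Friedrichs flux. For the Euler equations away from vacuum, it holds for the Rusanov flux, and for Roe's flux with Harten's entropy fix in all fields. For the upwind flux $D=|a\cdot n|$ of scalar transport, it holds if the mesh is not aligned with $a$ in the following sense: any two neighbors are joined by a chain of boundedly many cells, through faces on which $\int|a\cdot n|\,ds\gtrsim h^{d-1}$.
\end{remark}

\section{Error Analysis}
\setcounter{equation}{0}
Put $m=\lceil k/2\rceil$. For $v\in L^2(\Omega)$ with Fourier coefficients $\hat v(\xi)$, $\xi\in2\pi{\mathbb Z}^d$, and for $s>0$, define
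\[
\nn v_s^2=\sum_\xi\min(H|\xi|,1)^{2s}|\hat v(\xi)|^2 .
\]
These semi-norms decrease as $s$ increases.

\subsection{The least-squares kernel}
Let $B$ be the unit ball of $\R^d$. There is a unique polynomial $q$ of degree at most $m-1$ such that
\[
G(y)=(1-|y|^2)_+\,q(|y|^2)\quad\hbox{satisfies}\quad\int G(y)|y|^{2i}dy=\delta_{i0},\quad0\le i<m,
\]
because the matrix of these equations is a Gram matrix. Averaging over spheres shows that
\begin{equation}\label{mom}
\int Gp\,dy=p(0)\qquad\forall p\in\bP_{2m-1}.
\end{equation}
The function $G$ is Lipschitz, and on $B$ each $\partial_jG$ is an odd polynomial of degree at most $2m-1\le k$. In one dimension, $G'$ is the continuous form of the Savitzky--Golay differentiation filter \cite{SG}. Write $\int G(y)e^{-i\xi\cdot y}dy=g(|\xi|)$ and $\mu=1-g$.

\begin{lemma}\label{le:ker}
For all $t>0$,
\[
\mu(t)\sim\min(t,1)^{2m},\qquad t|\mu'(t)|\lesssim\min(t,1)^{2m},\qquad|g(t)|\lesssim(1+t)^{-2}.
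\]
\end{lemma}
\begin{proof}
The last bound holds because the second derivatives of $G$ are finite measures.

The function ${\rm div}(yG)$ vanishes outside $B$. On $B$ it is a radial polynomial of degree at most $2m$, and by \eqref{mom} it is orthogonal to $\bP_{2m-1}$. Such polynomials form a space of dimension one, so ${\rm div}(yG)$ is a multiple of $\Delta^m(1-|y|^2)_+^{2m}$. The Fourier transform of ${\rm div}(yG)$ is $t\mu'(t)$, where $t=|\xi|$. That of $(1-|y|^2)_+^{2m}$ is a multiple of $t^{-\nu}J_\nu(t)$, where $J_\nu$ is the Bessel function of order $\nu=2m+d/2$, see \cite[Ch.~IV]{SW}. Hence, for some constant $c$,
\begin{equation}\label{bes}
\mu(t)=c\int_0^ts^{-d/2-1}J_\nu(s)\,ds .
\end{equation}
This gives the bound on $\mu'$.

We determine the sign by a classical comparison argument \cite{Ma}. The function $y=s^{1/2}J_\nu$ solves $y''+Vy=0$ with $V=1-(\nu^2-\frac14)s^{-2}$ increasing. At a positive zero $s_0$ of $y$, put $y_\pm(t)=|y(s_0\pm t)|$. As long as both are positive,
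\[
(y_+'y_--y_+y_-')'=\big(V(s_0-t)-V(s_0+t)\big)y_+y_-<0,
\]
so $y_+/y_-$ decreases from $1$. Thus each arch of $|y|$, reflected about its left end, lies below the preceding arch. Since $s^{-(d+3)/2}$ decreases, the arches of the integrand in \eqref{bes} have strictly decreasing areas. Their signs alternate and the first is positive, so the integral is positive for every $t>0$. Finally, $\mu(t)\to1$ as $t\to\infty$, whence $c>0$, and the integrand behaves like $s^{2m-1}$ at $0$.
\end{proof}

Let $\G$ be the convolution with $H^{-d}G(\cdot/H)$, and let
\[
\Pi=I-\G .
\]
The operator $\Pi$ is the Fourier multiplier $\mu(H|\xi|)$. For $v\in L^2(\Omega)$ we have $\G v\in C^1\cap H^2$, and Lemma \ref{le:ker} gives
\begin{equation}\label{mult}
(v,\Pi v)\sim\nn v_m^2,\qquad\nn{\Pi v}_1\sim\nn v_{2m+1},\qquad H|\G v|_1+H^2|\G v|_2\lesssim\nn v_1 .
\end{equation}

\subsection{The mapping to the test space}
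By \eqref{poin} and \eqref{mult}, $\|(I-P)\G v\|_0\lesssim L^{-1}\|v\|_0$. From now on $L$ exceeds a constant depending only on $d,k,\sigma$, so that this operator has norm at most $1/2$. For $w\in W$ let $U=Ew\in L^2(\Omega)$ be the unique solution of
\begin{equation}\label{lift}
U=w+(I-P)\G U .
\end{equation}
Then
\begin{equation}\label{z}
PU=w,\qquad z:=\Pi U=w-P\G U\in W,\qquad U=\G U+z,\qquad[U]=[z].
\end{equation}
The test function assigned to $w$ is $z$, and the {\it energy} of $w$ is
\[
|w|_E^2=(Ew,\Pi Ew).
\]
Since $z$ is orthogonal to the kernel of $P$, the function $Ew$ minimizes $(v,\Pi v)$ among all $v$ with $Pv=w$. It is thus a spline in the sense of optimal recovery, cf.\ \cite{IS}. By \eqref{mult}, $(v,\Pi v)\sim\inf_\phi(\|v-\phi\|_0^2+H^{2m}|\phi|_m^2)$, and therefore
\[
|w|_E^2\sim\inf_{\phi\in H^m(\Omega)}\big(\|w-P\phi\|_0^2+H^{2m}|\phi|_m^2\big).
\]
So $H^{-m}|\cdot|_E$ is a discrete $H^m$ semi-norm, which vanishes only on constants. The operator $E$ is used only in the analysis.

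\begin{lemma}\label{le:jump}
For every $z\in W$ we have $\nn z_1\lesssim H|z|_\T$. In particular, in \eqref{z},
\begin{equation}\label{ctrl}
\nn U_{2m+1}\lesssim H|z|_\T,\qquad\|z\|_0\lesssim|z|_\T .
\end{equation}
\end{lemma}
\begin{proof}
Let $\phi=\nabla(1-h^2\Delta)^{-1}z$ and $Z^2=\sum_\xi|\xi|^2(1+h^2|\xi|^2)^{-1}|\hat z|^2$. Then
\[
Z^2=\|\phi\|_0^2+h^2|\phi|_1^2=-(z,{\rm div}\,\phi)=\ip{\phi\cdot n,[z]}\lesssim Z|z|_\T
\]
by \eqref{mesh}. Since $h\le H$, we have $\nn z_1\lesssim HZ$. Now \eqref{ctrl} follows from \eqref{mult} and the fact that $\Pi U$ has mean zero.
\end{proof}

The next lemma compares the reconstruction with the lifting. The power $L^{-2}$ is essential.

\begin{lemma}\label{le:key}
There is $L_*=L_*(d,k,\sigma)$ such that for $L\ge L_*$ problem \eqref{ls} is uniquely solvable, $\|Rw\|_*\lesssim\|w\|_0$, $\|Rw\|_{L^\infty}\lesssim\|w\|_{L^\infty}$, and
\begin{equation}\label{approx}
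|v-RPv|+h|\nabla_h(v-RPv)|\lesssim H^{k+1}\|v\|_{C^{k+1}} .
\end{equation}
Moreover, with $U=Ew$ and $z=\Pi U$, the difference $\delta=Rw-U$ satisfies
\begin{equation}\label{key}
\|\delta\|_*\lesssim L^{-2}\nn U_{k+1}.
\end{equation}
Consequently, if $k$ is even,
\begin{equation}\label{key2}
\|\delta\|_*\lesssim L^{-1}h|z|_\T .
\end{equation}
\end{lemma}
\begin{proof}
For a locally integrable $v$, define on $\tau$
\[
\delta_\tau v=R_\tau Pv-\big(v_\tau+\G v-(\G v)_\tau\big).
\]
By \eqref{lift}, $\delta=\delta_\tau U$ on $\tau$.

We begin with a local bound. Fix any $x'\in\tau$, move it to the origin, and rescale so that $H=1$ and $h=\epsilon=1/L$. Then $\tau\subset B(0,\epsilon)$, and $\omega_\tau$ differs from $B$ only within the shell $\Sigma=\{||y|-1|\le3\epsilon\}$. Put
\[
\psi=\chi_{2B}+L\chi_\Sigma,\qquad N=|v|_\tau+\int\psi|v|\,dy ,
\]
where $\chi$ denotes a characteristic function and $|v|_\tau$ is the mean of $|v|$. Note that $\|\psi\|_{L^1}\lesssim1$.

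Write $R_\tau Pv=v_\tau+\sum c_\beta p_\beta$, where $p_\beta=y^\beta-(y^\beta)_\tau$ and $1\le|\beta|\le k$. The normal equations of \eqref{ls} are
\[
\sum_\gamma c_\gamma\int_{\omega_\tau}Pp_\beta\,Pp_\gamma=\int_{\omega_\tau}Pp_\beta\,(v-v_\tau).
\]
We have $|\chi_{\omega_\tau}Pp_\beta-\chi_By^\beta|\lesssim\epsilon\psi$. So the matrix equals the fixed positive definite matrix $(\int_By^{\beta+\gamma})$ up to $O(\epsilon)$, and the right side equals $\int_By^\beta(v-v_\tau)$ up to $O(\epsilon N)$. For small $\epsilon$ the solution is therefore unique, and
\[
|c_\beta|\lesssim N,\qquad c_\beta=c_\beta^0+O(\epsilon N),
\]
where $p^0=\sum c^0_\beta y^\beta$ is the $L^2(B)$ projection of $v-v_\tau$ onto $\{p\in\bP_k:p(0)=0\}$. This space contains $\partial_jG|_B$, which has mean zero. Hence, by \eqref{mom},
\[
\partial_jp^0(0)=\int G\,\partial_jp^0=-\int_B\partial_jG\,p^0=-\int_B\partial_jG\,v=\partial_j\G v(0).
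\]
On $\tau$ we have $|p_\beta|+\epsilon|\nabla p_\beta|\lesssim\epsilon^2$ for $|\beta|\ge2$. Thus $R_\tau Pv-v_\tau$ equals $(y-x_\tau)\cdot\nabla\G v(0)$ on $\tau$, up to a function of size $O(\epsilon^2N)$ with gradient $O(\epsilon N)$. The same is true of $\G v-(\G v)_\tau$, because $|\nabla G(x-y)-\nabla G(-y)|\lesssim\epsilon\psi(y)$ for $|x|\le\epsilon$. In the original variables, with $\psi_H=H^{-d}\psi(\cdot/H)$, we have shown that
\begin{equation}\label{loc}
\sup_\tau\big(|\delta_\tau v|+h|\nabla\delta_\tau v|\big)\lesssim L^{-2}\big(P|v|+\psi_H*|v|\big)(x')\qquad\forall x'\in\tau .
\end{equation}
The same bound without the factor $L^{-2}$ holds for $R_\tau Pv$. Together with Young's inequality and the identity $R_\tau Pp=p$ for $p\in\bP_k$, it gives the two bounds on $R$ and \eqref{approx}.

To prove \eqref{key}, split $U=U_1+U_2$, where $U_1$ contains the frequencies $H|\xi|\le1$. For $v=U_2$, square \eqref{loc} and integrate over $x'\in\Omega$. By Young's inequality, $U_2$ contributes at most $CL^{-2}\|U_2\|_0$ to $\|\delta\|_*$.

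For $p\in\bP_k$, \eqref{mom} gives $\nabla\G p=\nabla p$, and so $\delta_\tau p=0$. We may therefore subtract from $U_1$ its Taylor polynomial of degree $k$ at $x'$. The right side of \eqref{loc} is then at most $CL^{-2}H^{k+1}\sup_{B(x',2H)}|\nabla^{k+1}U_1|$. By the Sobolev inequality on $B(x',2H)$, the $L^2$ norm of this supremum with respect to $x'$ is at most
\[
C\sum_{i=0}^dH^i|U_1|_{k+1+i}\lesssim|U_1|_{k+1}.
\]
This proves \eqref{key}. If $k$ is even, then $k+1=2m+1$, and \eqref{key2} follows from \eqref{ctrl}.
\end{proof}

\subsection{Stability}
In this subsection $f_j(u)=A_ju$ with constant symmetric matrices $A_j$, and $S=I$. The matrix $D$ is independent of the states, and may be any bounded function on $\Gamma$ satisfying \eqref{diss}. We write $A_n=n_jA_j$.

\begin{theorem}\label{th:stab}
Let $k\ge2$ be even. There is $L_0$, depending only on $d$, $k$, $\sigma$ and $(\max_j|A_j|+\sup|D|)/\lambda$, such that for $L\ge L_0$ every solution $w(t)$ of \eqref{fv} has constant mean and satisfies
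\begin{equation}\label{stab}
\frac d{dt}|w|_E^2+\frac\lambda2\,h\,|\Pi Ew|_\T^2\le0 .
\end{equation}
In particular, apart from the constant states, all eigenmodes of the scheme decay exponentially.

If $k$ is odd and $L\ge L_*$, then $\frac d{dt}|w|_E^2\lesssim L^{-(k+5)}h^{-1}|w|_E^2$.
\end{theorem}
\begin{proof}
Constant test functions show that the mean is conserved. Let $U,z,\delta$ be as in Lemma \ref{le:key}, and take $\varphi=z$ in \eqref{fv}. Since $z\in W$ and $PU_t=w_t$, the left side is $(U_t,\Pi U)=\frac12\frac d{dt}|w|_E^2$. On the right we insert $Rw=\G U+z+\delta$. The operator $A_j\partial_j\G\Pi$ is skew-adjoint, and $\int_{\partial\tau}n_\tau\,ds=0$ for the outer normal $n_\tau$. Hence
\[
\ip{A_n\G U,[z]}=-(A_j\partial_j\G U,\Pi U)=0,\qquad
\ip{A_n\{z\},[z]}=-\frac12\sum_\tau\int_{\partial\tau}z_\tau\cdot A_{n_\tau}z_\tau\,ds=0 .
\]
Therefore
\begin{eqnarray}\nonumber
\frac12\frac d{dt}|w|_E^2&=&-\frac12\ip{D[z],[z]}+\ip{A_n\{\delta\}-\tfrac12D[\delta],[z]}\\
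&\le&-\frac\lambda2h|z|_\T^2+C\|\delta\|_*|z|_\T .\label{en}
\end{eqnarray}
For even $k$, the last term is at most $CL^{-1}h|z|_\T^2$ by \eqref{key2}, and \eqref{stab} follows. On the invariant subspace of functions with mean zero, both $|w|_E$ and $|\Pi Ew|_\T$ are norms. This gives the statement on eigenmodes.

For $k=2m-1$, put $X=h|z|_\T$ and $\theta=1/(m+1)$. H\"older's inequality and \eqref{ctrl} give
\[
\nn U_{k+1}\le\nn U_m^\theta\nn U_{2m+1}^{1-\theta}\lesssim|w|_E^\theta(LX)^{1-\theta}.
\]
By \eqref{key}, the last term of \eqref{en} is at most $Ch^{-1}L^{-1-\theta}|w|_E^\theta X^{2-\theta}$. Young's inequality completes the proof, since $2(1+\theta)/\theta=k+5$.
\end{proof}

\subsection{Commutator estimates}
Variable coefficients require a few rules for commuting $\Pi$ and $\G$ with smooth functions, uniformly in $H\in(0,1]$. Let
\[
\ip\xi=1+|\xi|,\qquad\kappa(\xi)=\frac{H\ip\xi}{1+H\ip\xi}.
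\]
If $U$ has mean zero, then $\nn U_s\sim\|\kappa^s\hat U\|_{\ell^2}$. Let $a$ be a product of real powers of $H$, $\ip\xi$ and $\kappa$. Then $a(\xi)\le\ip{\xi-\zeta}^ra(\zeta)$ for some $r$ independent of $H$. We say that an operator $K$ has {\it weight} $a$ if its matrix in the Fourier basis satisfies
\[
|K(\xi,\zeta)|\le C_ia(\zeta)\ip{\xi-\zeta}^{-i}\quad\hbox{for every } i .
\]
Weights multiply under composition. By Schur's test,
\[
\|KU\|_0\lesssim\|a\hat U\|_{\ell^2},\qquad|(KU,U)|\lesssim\|a^{1/2}\hat U\|_{\ell^2}^2 .
\]
Multiplication by a smooth matrix function $b$ has weight $1$, and $\partial_j\G$ has weight $\kappa/H$.

Let $K$ be a scalar multiplier $t(\xi)$ with $|t|\lesssim a$ and $|\nabla t|\lesssim a/\ip\xi$ on $\R^d$. The commutator $[K,b]$ has the matrix $(t(\xi)-t(\zeta))\hat b(\xi-\zeta)$, and hence the weight $a/\ip\xi$. By Lemma \ref{le:ker}, this rule applies to $\partial_j$, $\G$, $\Pi^{1/2}$, $\Pi$ with $a=\ip\xi$, $1$, $\kappa^m$, $\kappa^{2m}$, respectively, and to their products.

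\begin{lemma}\label{le:com}
Let $b,S,A_j$ be smooth matrix functions on $\Omega$, with $S$ symmetric positive definite and each $SA_j$ symmetric. There are $c,C>0$ such that, for all $U\in L^2(\Omega)$ with mean zero,
\begin{eqnarray}
&&(SU,\Pi U)\ge c\nn U_m^2-C\|U\|_{-1}^2,\label{c1}\\
&&\|[\Pi,S]U\|_0\lesssim H\nn U_m,\qquad\|\Pi\partial_j(A_j\G U)\|_0\lesssim H^{-1}\nn U_{2m+1},\label{c2}\\
&&|(bU,\Pi U)|+|(\partial_j(A_j\G U),(S\Pi+\Pi S)U)|\lesssim\nn U_m^2 .\label{c3}
\end{eqnarray}
\end{lemma}
\begin{proof}
We have $(SU,\Pi U)=(S\Pi^{1/2}U,\Pi^{1/2}U)+([\Pi^{1/2},S]U,\Pi^{1/2}U)$, and the commutator has weight $\kappa^m/\ip\xi\le1/\ip\xi$. This gives \eqref{c1}. The operators in \eqref{c2} have weights $\kappa^{2m}/\ip\xi\le H\kappa^m$ and $\kappa^{2m+1}/H$.

For \eqref{c3}, note first that $\Pi b$ has weight $\kappa^{2m}$. Next, let $K_j=\Pi\partial_j\G$. Up to operators of weight $\kappa^{2m}$, the operator $(S\Pi+\Pi S)\partial_jA_j\G$ equals $2SA_jK_j$. Since $K_j$ is skew-adjoint, $2(SA_jK_jU,U)=([SA_j,K_j]U,U)$, and this commutator has weight $\kappa^{2m}$ as well.
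\end{proof}

\subsection{$L^2$ and $H^{-1}$ error estimates}
Here and in Section 4, $L$ is fixed and the constants may depend on it. We write $C_0$ for constants which do not.

\begin{theorem}\label{th:err}
Let $k\ge2$ be even, let $u$ be a smooth solution of \eqref{pde} on $\Omega\times[0,T]$, and assume \eqref{diss}. Suppose that $d\le2k-1$, or else that the $f_j$ are linear and $D$ is independent of the states. There is $L_0$, independent of $h$, such that for each $L\ge L_0$ and all sufficiently small $h$, the solution of \eqref{fv} exists on $[0,T]$ and
\begin{equation}\label{err}
\max_{[0,T]}\|u-Ru_h\|_0\lesssim h^{k+\frac1{k+2}},\qquad\max_{[0,T]}\|u-Ru_h\|_{-1}\lesssim h^{k+1}.
\end{equation}
In particular, this holds for every even $k\ge2$ when $d\le3$.
\end{theorem}
\begin{proof}
Let $e=u_h-Pu$, $U=Ee$, $z=\Pi U$ and $\delta=Re-U$. Then $e(0)=0$, and $e$ and $U$ have mean zero by conservation. Write $A_j=f_j'(u)$, $A'=\partial_jA_j$, $S=S(u)$ and $D=D(u,u,n)$. In the nonlinear case we argue by continuation, as in \cite{ZS}, and work on the largest time interval on which
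\begin{equation}\label{boot}
\|e\|_{L^\infty}\le h^{1/2},\qquad\|e\|_{L^\infty}\|e\|_0\le h^{k+1}.
\end{equation}

{\it Step 1. The error equation.} We have $Ru_h-u=(RPu-u)+\G U+z+\delta$. Taylor's formula and \eqref{approx} give, on $\Gamma$,
\[
F-f_n(u)=A_n\G U+\Phi,\qquad\Phi=A_n\{z\}-\tfrac12D[z]+\rho,
\]
where $\rho=A_n\{\delta\}-\frac12D[\delta]+O(h^{k+1}+\{|Re|^2\})$. The quadratic term is absent in the linear case. By Lemma \ref{le:key} and \eqref{boot},
\begin{equation}\label{rho}
\|\rho\|_\Gamma\le C_0L^{-1}h|z|_\T+Ch^{k+1}.
\end{equation}
Put $Y=U_t+\partial_j(A_j\G U)$. Since $(u_t,\varphi)=\ip{f_n(u),[\varphi]}$ for $\varphi\in W$, the scheme yields
\begin{equation}\label{Y}
(Y,\varphi)=\ip{\Phi,[\varphi]}\qquad\forall\varphi\in W.
\end{equation}

{\it Step 2. General test functions.} Given $\phi\in L^2(\Omega)$, solve $v=\phi+\G(I-P)v$. This is possible, with $\|v\|_0\le2\|\phi\|_0$, because $\G(I-P)$ is the adjoint of $(I-P)\G$. If $\phi\in H^1$, then $v\in H^1$ and $|v|_1\le|\phi|_1+C_0L^{-1}|v|_1$. Setting $\varphi=Pv$ and $\psi=v-Pv$, we obtain for large $L$
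\[
\phi=\varphi+\Pi\psi,\qquad\|\varphi\|_0+\|\psi\|_0\lesssim\|\phi\|_0,\qquad h|\varphi|_\T+\|\psi\|_0\lesssim h|\phi|_1 .
\]
In particular, $\|\phi-\varphi\|_0+\|\phi-\varphi\|_\Gamma\lesssim h|\phi|_1$ by \eqref{mesh}.

The function $\Pi U_t=z_t\in W$ is orthogonal to $\psi$. Hence, by \eqref{c2} and \eqref{ctrl},
\[
|(Y,\Pi\psi)|=|(\Pi\partial_j(A_j\G U),\psi)|\lesssim|z|_\T\|\psi\|_0 .
\]
The divergence theorem on each control volume gives
\begin{equation}\label{ibp}
\ip{A_n\{z\},[\varphi]}=-\ip{A_n[z],\{\varphi\}}-(A'z,\varphi).
\end{equation}
With \eqref{Y} and \eqref{rho}, it follows that
\begin{equation}\label{Y2}
\big|(Y,\phi)+\ip{A_n[z],\{\varphi\}}+(A'z,\varphi)\big|\lesssim\big(|z|_\T+h^k\big)\big(h|\varphi|_\T+\|\psi\|_0\big).
\end{equation}
We draw two conclusions. First, since $h|\varphi|_\T+\|\varphi\|_\Gamma\lesssim\|\phi\|_0$ and $\|z\|_0\lesssim|z|_\T$,
\begin{equation}\label{YL2}
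\|Y\|_0\lesssim|z|_\T+h^k .
\end{equation}
Second, the distribution $U_t+\partial_j(A_jU)=Y+\partial_j(A_jz)$ takes the value $(Y,\phi)+\ip{A_n[z],\phi}+(A'z,\phi)$ at $\phi\in H^1$. Comparing with \eqref{Y2}, we find
\[
\|U_t+\partial_j(A_jU)\|_{-1}\lesssim h|z|_\T+h^{k+1}.
\]
The adjoint system $\phi_t+A_j^T\partial_j\phi=0$ is symmetrized by $S^{-1}$, so it satisfies the usual $H^1$ energy estimate. By duality,
\begin{equation}\label{neg}
\|U(t)\|_{-1}^2\lesssim hI(t)+h^{2k+2},\qquad I(t):=\int_0^th|z|_\T^2\,ds .
\end{equation}

{\it Step 3. The energy estimate.} With $M=S\Pi+\Pi S$,
\[
\frac d{dt}(SU,\Pi U)=(S_tU,\Pi U)-(\partial_j(A_j\G U),MU)+(Y,MU).
\]
The first two terms are $O(\nn U_m^2)$ by \eqref{c3}. Let $\bar S=PS$, so that $\bar Sz\in W$. Since $\|z\|_0\lesssim\nn U_m$, \eqref{c2} gives
\[
\|MU-2\bar Sz\|_0=\|2(S-\bar S)z+[\Pi,S]U\|_0\lesssim h\nn U_m .
\]
By \eqref{YL2}, $|(Y,MU-2\bar Sz)|\lesssim(h|z|_\T+h^{k+1})\nn U_m$. By \eqref{Y},
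\[
(Y,\bar Sz)=\ip{\Phi,S[z]}-\ip{\Phi,[(S-\bar S)z]} .
\]
Here $\|\Phi\|_\Gamma\lesssim\|z\|_0+h^{k+1}$ and $|(S-\bar S)z|_\T\lesssim\|z\|_0$. Identity \eqref{ibp} for the symmetric matrices $SA_j$, with $\varphi=z$, shows that $\ip{A_n\{z\},S[z]}=O(\|z\|_0^2)$. Using \eqref{diss} and \eqref{rho}, we get
\[
(Y,\bar Sz)\le-\Big(\frac\lambda2-\frac{C_0}L\Big)h|z|_\T^2+C\big(h^{k+1}|z|_\T+\|z\|_0^2+h^{2k+2}\big).
\]
For $L\ge4C_0/\lambda$, these bounds and Young's inequality give
\[
\frac d{dt}(SU,\Pi U)+\frac\lambda4h|z|_\T^2\lesssim\nn U_m^2+h^{2k+1}.
\]
We integrate in time and use \eqref{c1} and \eqref{neg}. For small $h$ the term $hI(t)$ is absorbed on the left. Gronwall's inequality and \eqref{neg} then give
\begin{equation}\label{two}
\nn U_m^2+I(t)\lesssim h^{2k+1},\qquad\|U\|_{-1}\lesssim h^{k+1}.
\end{equation}

{\it Step 4. Conclusion.} Split the frequencies at $\Lambda=h^{-(k+1)/(k+2)}$, which is less than $1/H$ for small $h$. Since $m=k/2$, \eqref{two} gives
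\[
\|e\|_0\le\|U\|_0\lesssim\Lambda h^{k+1}+(h\Lambda)^{-m}h^{k+\frac12}=2h^{k+\frac1{k+2}} .
\]
In the nonlinear case, split instead at $1/H$, and use $\|Pv\|_{L^\infty}\lesssim h^{-d/2}\|v\|_0$ for the high frequencies. Since $\max(k,d)\le2k-1$,
\[
\|e\|_{L^\infty}\lesssim\Big(h^{-d}+\sum_{0<H|\xi|\le1}(H|\xi|)^{-k}\Big)^{1/2}\nn U_m\lesssim h|\log h|^{1/2}.
\]
For small $h$ both inequalities in \eqref{boot} are therefore strict, and the solution continues up to $T$.

Finally, $Ru_h-u=(RPu-u)+U+\delta$. We have $\|\delta\|_0\lesssim\nn U_m\lesssim h^{k+1/2}$ by \eqref{key}, and $\|\delta\|_{-1}\lesssim h\|\delta\|_0$ because $P\delta=0$. Together with \eqref{approx}, this proves \eqref{err}.
\end{proof}

\subsection{Inf-sup condition for elliptic equations}\label{sec:ell}
Consider $-\nabla\cdot(\alpha\nabla u)=f$ in $\Omega$, where $\alpha\ge\alpha_0>0$ is a smooth symmetric matrix function and $f$ has mean zero. We use the averaged gradient of \cite{OV} together with a jump term, as in \cite{Ni}:
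\[
a(v,\varphi)=\ip{\{\alpha\nabla_hv\}\cdot n+\eta h^{-1}[v],[\varphi]} .
\]
The scheme seeks $u_h\in W$ with mean zero such that $a(Ru_h,\varphi)=(f,\varphi)$ for all $\varphi\in W$. Let $|v|_{1,\T}=\|\nabla_hv\|_0+|v|_\T$. The parity of $k$ plays no role here.

\begin{theorem}\label{th:ell}
Let $k\ge1$. There is $\eta_0=\eta_0(d,k,\sigma,\alpha)$ with the following property. For each $\eta\ge\eta_0$ there are $L_0,H_0,c_0>0$ such that, if $L\ge L_0$ and $Lh\le H_0$, then
\[
\sup_{\varphi\in W}\frac{a(Rw,\varphi)}{|\varphi|_\T}\ge c_0|Rw|_{1,\T}\qquad\forall w\in W,
\]
the supremum being over nonconstant $\varphi$. Consequently the scheme has a unique solution, and for fixed $\eta$ and $L$,
\[
|u-Ru_h|_{1,\T}\le Ch^k\|u\|_{C^{k+1}} .
\]
\end{theorem}
\begin{proof}
We may assume that $w$ has mean zero and $\eta\ge1$. Let $U,z,\delta$ be as in Lemma \ref{le:key}, and put $v=\G U$, $X_0=|z|_\T$, $X_1=|v|_1$ and $X=X_0+X_1$. The constants below are independent of $\eta$ and $L$. Since $U=z+v$, Lemma \ref{le:jump} gives $\nn U_1\lesssim HX$. Hence, by \eqref{mult} and \eqref{key},
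\[
h|v|_2\lesssim L^{-1}X,\qquad|a(\delta,\varphi)|\lesssim\eta L^{-1}X|\varphi|_\T,\qquad|Rw|_{1,\T}\lesssim X .
\]
Moreover, $a(U,\varphi)=-(\nabla\cdot(\alpha\nabla v),\varphi)+\eta h^{-1}\ip{[z],[\varphi]}$. Taking $\varphi=Pv$ and using \eqref{poin}, we obtain
\[
a(U,Pv)\ge\alpha_0X_1^2-CL^{-1}X^2-C\eta X_0X_1 .
\]

Next take $\varphi=z$, and write $v=\G z+\G^2U$. By \eqref{mesh}, \eqref{mult} and Lemma \ref{le:jump},
\[
|\ip{\alpha\nabla\G z\cdot n,[z]}|\lesssim(|\G z|_1+h|\G z|_2)X_0\lesssim X_0^2 .
\]
Let $K_j=\partial_j\Pi^{1/2}\G$. Both $-\Pi\partial_i\alpha_{ij}\partial_j\G^2$ and the nonnegative operator $-K_i\alpha_{ij}K_j$ differ from $-\alpha_{ij}K_iK_j$ by operators of weight $\kappa^{2m+1}/H$. Thus
\[
-(\nabla\cdot(\alpha\nabla\G^2U),\Pi U)\ge-CH^{-1}\nn U_1^2\ge-CHX^2,
\]
and so $a(U,z)\ge(\eta-C)X_0^2-CHX^2$.

Now let $\varphi=z+c\eta^{-1}Pv$ with a small fixed $c>0$. Then $|\varphi|_\T\lesssim X$, and for large $\eta$, Young's inequality gives
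\[
a(Rw,\varphi)\ge\frac\eta4X_0^2+\frac{c\alpha_0}{2\eta}X_1^2-C\Big(\frac\eta L+H\Big)X^2 .
\]
The inf-sup condition follows for large $L$ and small $H$. The error estimate follows from it, from $a(R(u_h-Pu),\varphi)=a(u-RPu,\varphi)$, and from \eqref{approx}.
\end{proof}

\section{Sharpness of the Convergence Rate}
\setcounter{equation}{0}
We now show that the $L^2$ estimate in \eqref{err} is attained. As in \cite{Pe}, the mesh varies across the streamlines. Here it does so on the intermediate scale $1/\Lambda$ which appeared in Step 4.

Let $d\ge2$. Consider $u_t+\partial_2u=0$ with the Lax--Friedrichs flux $D=1$ and the solution $u=\sin2\pi x_1$. For an integer $\ell\ge2$ put
\[
N=\ell^{k+1},\qquad h_0=\frac1{4\ell N}.
\]
Divide the $x_1$-axis into periods of length $1/N$. Cut the left half of each period into $2\ell$ intervals of length $h_0$, and the right half into $\ell$ intervals of length $2h_0$. Call the nodes $a_i$. In the other directions use the uniform grid of size $h_0$. The resulting meshes $\T_\ell$ satisfy \eqref{mesh} with $h=\sqrt{d+3}\,h_0\sim\ell^{-(k+2)}$ and $\sigma=\sigma(d)$. The stencil of $\tau$ consists of all $\tau'$ with $|x_{\tau'}-x_\tau|\le H$.

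\begin{theorem}\label{th:sharp}
For every even $k\ge2$ and every sufficiently large fixed $L$, the solutions on $\T_\ell$ satisfy, as $\ell\to\infty$,
\[
\max_{[0,1]}\|u-Ru_h\|_0\ge\max_{[0,1]}\|Pu-u_h\|_0\gtrsim h^{k+\frac1{k+2}} .
\]
\end{theorem}
\begin{proof}
The first inequality holds because $PRu_h=u_h$. Let $e=u_h-Pu$ and $\epsilon=\max_{[0,1]}\|e\|_0+h^{k+1}$. By Theorem \ref{th:err}, $\epsilon\to0$. Put
\[
w=\int_0^1u_h\,dt,\qquad U=Ew,\qquad z=\Pi U .
\]
By \eqref{lift}, $U-u=(w-Pu)-(I-P)\Pi u+(I-P)\G(U-u)$. Since $|\Pi u|_1\lesssim h^k$, it follows that $\|U-u\|_0\lesssim\epsilon$.

By translation invariance, $u_h$ and $z$ depend only on $x_1$, and the fluxes in the other directions cancel. Let $J_i$ be the mean of $[Rw]$ over the plane $x_1=a_i$, and let $J(x_1)$ be the piecewise linear interpolant of these values. Integrating the scheme in time gives $J'=2e(1)$, so $\|J'\|_0\le2\epsilon$. Let $[z]_i$ be the jump of $z$ at $a_i$. By \eqref{key2},
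\[
\sum_i(J_i-[z]_i)^2\le C_0L^{-2}\sum_i[z]_i^2 .
\]
For large $L$ we may replace $[z]_i$ by $J_i$ on the right. For smooth periodic $\phi(x_1)$ we have $\sum_i[z]_i\phi(a_i)=-(z,\phi')=-(U,\Pi\phi')$. Therefore
\begin{equation}\label{test}
\Big|h_0\sum_iJ_i\phi(a_i)+h_0(U,\Pi\phi')\Big|\le\frac{C_0}L\|J\|_0\big(\|\phi\|_0+h\|\phi'\|_0\big).
\end{equation}

First take $\phi=\cos2\pi x_1$. Then $|(U,\Pi\phi')|=2\pi\mu(2\pi H)|(U,u)|\gtrsim h^k$, so that
\begin{equation}\label{low}
\|J\|_0\gtrsim h^{k+1}.
\end{equation}

Next take $\phi=\tilde J\sin2\pi Nx_1$, where $\tilde J$ is the part of $J$ with frequencies $|\xi|\le\pi N/2$. We have $\|J-\tilde J\|_0\lesssim\epsilon/N$. The frequencies of $\phi$ satisfy $3\pi N/2\le|\xi|\le5\pi N/2$. Hence $\Pi\phi'$ is orthogonal to $u$, and
\[
h_0|(U,\Pi\phi')|\lesssim\epsilon(hN)^{k+1}\|J\|_0\lesssim\frac\epsilon N\|J\|_0 ,
\]
because $hN\sim1/\ell$. Let $\varrho$ equal $1$ on the left halves of the periods and $1/2$ on the right halves. Then
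\[
\Big|h_0\sum_iJ_i\phi(a_i)-\int_0^1\varrho J\phi\,dx_1\Big|\le h_0\|(J\phi)'\|_{L^1}\lesssim h\epsilon\|J\|_0+hN\|J\|_0^2 .
\]
The function $\varrho\sin2\pi Nx_1$ has period $1/N$ and mean $1/(2\pi)$, while $\tilde J^2$ has frequencies $|\xi|\le\pi N$. Thus $\int\varrho\tilde J\phi=\|\tilde J\|_0^2/(2\pi)$, and
\[
\int_0^1\varrho J\phi\,dx_1\ge\frac1{2\pi}\|J\|_0^2-C\frac\epsilon N\|J\|_0 .
\]
Inserting these bounds into \eqref{test} yields
\[
\Big(\frac1{2\pi}-\frac{C_0}L-\frac C\ell\Big)\|J\|_0\lesssim\frac\epsilon N .
\]
For large $L$ and $\ell$, \eqref{low} now gives $\epsilon\gtrsim Nh^{k+1}\sim h^{k+1/(k+2)}$. The term $h^{k+1}$ in $\epsilon$ is of higher order, and the theorem follows.
\end{proof}

\section{Conclusions and Future Works}
With a sufficiently wide stencil of bounded size, the $k$-exact FVM of any even degree is stable for hyperbolic systems on general quasi-uniform meshes, and its worst-case order in $L^2$ is $k+1/(k+2)$. For elliptic equations, every degree gives a stable scheme of optimal order in $H^1$.

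Several questions remain. We have not computed $L_0$, and the proofs say nothing about the smallest stencils or about inverse-distance weights. The stability estimate holds in a discrete $H^{k/2}$ semi-norm, and we do not know whether the solution operator is also uniformly bounded in $L^2$. For hyperbolic systems and odd $k$, Theorem \ref{th:stab} gives a growth rate independent of $h$ only if $L\gtrsim h^{-1/(k+5)}$. Physical boundaries, graded meshes, fluxes violating \eqref{diss}, and discontinuous solutions of nonlinear systems are not covered.

\end{document}
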